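# Leptogenesis from oscillations and dark matter with an order-one gauge coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge interactions of GeV-scale singlet neutrinos are known to spoil leptogenesis from oscillations unless they are feeble. In the gauged $B-L$ model, explaining dark matter as well requires $g\lesssim10^{-8}$. We show that this restriction disappears when only one singlet is charged. In a gauged $B-3L_e$ model the charged singlet thermalizes and then converts into the two neutral ones at thermal level crossings. One conversion generates a baryon asymmetry at second order in the Yukawa couplings, and the other produces keV dark matter. We obtain both abundances in closed form. The observed values are reproduced for $g=0.6$, a 6 TeV gauge boson and singlet masses of 22 keV, 3 GeV and 6 GeV, with no mass degeneracy and Yukawa couplings of the naive seesaw size. X-ray limits require a moderate cancellation in the couplings of the lightest singlet.

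## I. INTRODUCTION

Neutrino masses, the baryon asymmetry and dark matter (DM) all call for physics beyond the Standard Model (SM). Two Majorana singlets in the GeV range can account for the first through the seesaw, and for the second through the oscillation mechanism of Akhmedov, Rubakov and Smirnov (ARS) [1,2]. A third singlet of keV mass can be the DM. In the minimal model this requires a quasi-degenerate heavy pair and a large late-time lepton asymmetry; see [3] for the present status.

Caputo, Hernández and Rius [4] asked whether new interactions can supply the DM without destroying the baryon asymmetry. They found that a $B-L$ gauge boson $V$ does so for $g_{B-L}\lesssim10^{-8}$. Leptogenesis alone requires $g_{B-L}\lesssim10^{-7}(100\,{\rm GeV}/m_V)^{1/2}$ when $V$ can decay to the singlets. They suggested that a flavoured $U(1)$ might tolerate a larger coupling, but left this open.

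Other studies point the same way [5–7]. Flood et al. [6] showed that an interaction which equilibrates the singlets suppresses the asymmetry by at least the fourth power of its coupling. They limit that coupling to about $10^{-5}$ even for $\Delta M^2=1\,{\rm GeV}^2$. Enhancements are possible with a scalar coupling of order $10^{-6}$ [8] or with a dimension-six operator [9], but they turn into suppressions once the singlets equilibrate early. One can make a flavoured symmetry harmless by leaving both seesaw singlets neutral, as done at a high scale in [10]. The gauge boson then plays no part in baryogenesis.

In this paper one of the two seesaw singlets is charged and the other is neutral. The gauge interaction then drives leptogenesis, and its coupling can be of order one. The central observation is an identity, valid for any gauge coupling, that fixes the asymmetry generated per neutral singlet produced.

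Several ingredients come from earlier work. Thermal level crossings in leptogenesis were studied in [11,12]. That a second production channel lowers the order in the Yukawa couplings at which an asymmetry appears is known from [8,13,14]. Our resonance is the singlet analogue of the active–sterile one of [15,16], which has been applied to DM with new vector bosons in [17,18]. DM production at a crossing between two singlets, with a scalar mediator, was proposed in [19]. What is new here is the identity, the resulting baryon asymmetry, and a joint solution with DM at large gauge coupling.

The paper is organized as follows. Section II recalls the kinetic equations and derives the identity. Section III presents the model, computes both abundances and discusses the couplings and corrections. We conclude in section IV. The thermal rates are computed in the appendix.

## II. LEPTOGENESIS FROM OSCILLATIONS

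The singlets $N_i$ have the Yukawa and mass terms

$$
\mathcal L\supset-Y_{\alpha i}\overline L_\alpha N_i\Phi-\tfrac12M_{ij}\overline{N_i^c}N_j+{\rm h.c.}\tag{1}
$$

For $T\gg M$ the two helicities act as particle and antiparticle, with density matrices $\rho$ and $\bar\rho$. At fixed $x=p/T$ they obey [20–22]

$$
\dot\rho=-i\Big[\frac{M^\dagger M}{2p}+\frac{T^2}{8p}Y^\dagger Y+\mathcal V,\ \rho\Big]-\frac{\gamma_Y}{2}\{Y^\dagger Y,\rho-f\}+\mathcal C ,\tag{2}
$$

and the same equation for $\bar\rho$ with $M\to M^*$ and $Y\to Y^*$. Here $f=1/(e^x+1)$, while $\mathcal V$ and $\mathcal C$ are the potential and collision term of any new interaction. The Yukawa rate is $\gamma_Y=\hat\gamma(x)T$, with thermal average $\kappa\equiv\langle\hat\gamma\rangle\simeq0.012$ [22,23].

The yields of $\Delta_\alpha=B/3-L_\alpha$ evolve as

$$
\dot Y_{\Delta_\alpha}=-\frac1s\int\!\frac{d^3p}{(2\pi)^3}\,\gamma_Y\,{\rm Tr}\big[k^\alpha(\rho-f)-k^{\alpha*}(\bar\rho-f)\big],\tag{3}
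$$

where $k^\alpha_{ij}=Y^*_{\alpha i}Y_{\alpha j}$ and $s$ is the entropy density. Eqs. (2) and (3) omit terms proportional to the lepton chemical potentials. These first affect the asymmetry at $O(Y^4)$ and are treated in section III C.

Sphalerons give $Y_B=\frac{28}{79}\sum_\alpha Y_{\Delta_\alpha}$ until they freeze out at $T_{\rm EW}\simeq130$ GeV. We write the Hubble rate as $H=T^2/M_0$. With $g_*=108.5$, which includes one thermalized singlet, $M_0=7.06\times10^{17}$ GeV.

Consider now two singlets $N_2,N_3$, and a CP-conserving interaction of arbitrary strength that involves only $N_3$. Then $\mathcal V={\rm diag}(0,V_T)$ and $\mathcal C_{22}=0$. We rephase $N_3$ so that $\omega=(M^\dagger M)_{23}/2p$ is real.

At zeroth order in $Y$, the equations for $\rho$ and $\bar\rho$ coincide. A CP-symmetric initial state therefore keeps $\bar\rho=\rho$. The $22$ entry of eq. (2) reads

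$$
\dot\rho_{22}=-2\omega\,{\rm Im}\,\rho_{23}.\tag{4}
$$

With $\bar\rho=\rho$, the trace in eq. (3) is ${\rm Tr}[(k^\alpha-k^{\alpha*})\rho]=4\,{\rm Im}\,k^\alpha_{23}\,{\rm Im}\,\rho_{23}$. Eliminating ${\rm Im}\,\rho_{23}$ with eq. (4), we find

$$
\boxed{\ \dot Y_{\Delta_\alpha}=\frac4s\,{\rm Im}\!\left[\frac{Y^*_{\alpha2}Y_{\alpha3}}{(M^\dagger M)_{23}}\right]\int\!\frac{d^3p}{(2\pi)^3}\;p\,\gamma_Y\,\dot\rho_{22}\ }\tag{5}
$$

up to $O(Y^4)$. The bracket is invariant under rephasings.

Both $V_T$ and $\mathcal C$ have dropped out. The new interaction decides only when $N_2$ is populated, while the asymmetry per produced $N_2$ is set by $\gamma_Y/\omega$. The sum over $\alpha$ does not vanish, so a total SM lepton number appears at $O(Y^2)$, compared with $O(Y^6)$ in the minimal ARS scenario. The opposite lepton number is carried by $N_3$.

## III. $B-3L_e$ GAUGE SYMMETRY

We gauge $X=B/3-L_e$, with coupling $g$ and gauge boson $V$. Anomaly cancellation requires one singlet, $N_3$, with $X=-1$ [24]. This is the charge it has under $B-L$, so $g$ can be compared directly with $g_{B-L}$. The singlets $N_1,N_2$ are neutral.

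The symmetry is broken at several TeV by two scalar singlets, $\chi$ with $X=2$ and $\phi$ with $X=1$. A cubic term $\chi^*\phi^2$ removes the extra Goldstone boson. We also add a heavy doublet $\Phi'$ with $X=1$. With $i=1,2$ and $\beta=\mu,\tau$,

$$
\begin{aligned}
-\mathcal L\supset{}&\tfrac12M_i\overline{N_i^c}N_i+\tfrac12h_3\,\chi\overline{N_3^c}N_3+h_i\,\phi\overline{N_i^c}N_3+A\,\phi\,\Phi'^\dagger\Phi\\
&+Y_{\beta i}\overline L_\beta N_i\Phi+Y_{e3}\overline L_eN_3\Phi+y'_\beta\overline L_\beta N_3\Phi'+{\rm h.c.}
\end{aligned}\tag{6}
$$

We set the charged-lepton couplings of $\Phi'$ to zero. They are regenerated only through the neutrino Yukawa couplings. Integrating out $\Phi'$ gives $Y_{\beta3}=-y'_\beta A\langle\phi\rangle/m_{\Phi'}^2$, and we recover eq. (1) with

$$
M=\begin{pmatrix}M_1&0&\mu_1\\0&M_2&\mu_2\\\mu_1&\mu_2&M_3\end{pmatrix},\qquad Y_{e1}=Y_{e2}=0 .\tag{7}
$$

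Here $M_3=h_3\langle\chi\rangle$ and $\mu_i=h_i\langle\phi\rangle$. We take $0<M_1\ll M_2<M_3$ and define

$$
\Delta M_i^2=M_3^2-M_i^2,\qquad\theta_i=\frac{|(M^\dagger M)_{i3}|}{\Delta M_i^2}=\frac{|M_i\mu_i+M_3\mu_i^*|}{\Delta M_i^2}.\tag{8}
$$

Small $\theta_i$ are technically natural, because for $\mu_i=0$ the parity $N_{1,2}\to-N_{1,2}$ is broken only by $Y$. As in the ARS scenario, we assume that the neutral singlets are absent after reheating.

The light neutrino masses come from $N_2$ and $N_3$. We take normal ordering, with $m_1\simeq0$, and use the parametrization $Y=U\sqrt m\,R\sqrt M/v$ with $v=174$ GeV [25]. Write $U_{e2}\sqrt{m_2}=a$ and $U_{e3}\sqrt{m_3}=be^{i\eta}$, with $a,b>0$. The condition $Y_{e2}=0$ fixes the two columns of $R$ to be $(be^{i\eta},-a)$ and $(a,be^{i\eta})$, both divided by $(a^2+b^2e^{2i\eta})^{1/2}$. Hence

$$
|(Y^\dagger Y)_{23}|=\frac{\sqrt{M_2M_3}}{v^2}\,\hat m,\qquad\hat m=\frac{ab\,|m_3e^{i\eta}-m_2e^{-i\eta}|}{m_{\beta\beta}},\tag{9}
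$$

where $m_{\beta\beta}=|a^2+b^2e^{2i\eta}|$ is the mass measured in neutrinoless double beta decay. Similarly, $|Y_{e3}|^2=M_3m_{\beta\beta}/v^2$ and $(Y^\dagger Y)_{jj}=M_j\tilde m_j/v^2$, with

$$
\tilde m_2=\frac{m_2b^2+m_3a^2}{m_{\beta\beta}},\qquad\tilde m_3=\frac{m_2a^2+m_3b^2}{m_{\beta\beta}}.\tag{10}
$$

Oscillation data [26] give $m_2=8.65$, $m_3=50.1$, $a^2=2.60$ and $b^2=1.11$, all in meV. As $\eta$ goes from $0$ to $\pi/2$, $\hat m$ grows monotonically from 19 to 67 meV. It never vanishes, and the Yukawa couplings have the naive seesaw size.

For $T\ll m_V$, the potential and interaction rate of $N_3$ are (see the appendix)

$$
V_T=-\frac{7\pi^2}{45}\frac{g^2pT^4}{m_V^4},\qquad\gamma=\lambda|V_T|,\qquad\lambda\simeq0.36\,g^2 .\tag{11}
$$

The potential is negative, so $N_3$ is the lowest level at high temperature and the highest at low temperature. It crosses each neutral level on the way.

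The coherence $\rho_{12}$ is of higher order in the $\theta_i$, so the two conversions are independent. With $\omega_i=\theta_i\Delta M_i^2/2p$ and $D_i=\Delta M_i^2/2p+V_T$, eq. (2) gives

$$
\dot\rho_{i3}=\big(iD_i-\tfrac\gamma2\big)\rho_{i3}-i\omega_i(\rho_{33}-\rho_{ii}).\tag{12}
$$

We may set $\rho_{33}=f$ and drop $\dot\rho_{i3}$. The relative errors are of order $\omega_i^2/\gamma^2$ and $|\dot D_i|/\gamma^2$ at the crossing, both below $10^{-7}$ at the benchmark of section III C. Eq. (4) then becomes

$$
\dot\rho_{ii}=W_i\,(f-\rho_{ii}),\qquad W_i=\frac{\omega_i^2\,\gamma}{D_i^2+\gamma^2/4}.\tag{13}
$$

To integrate this we introduce

$$
u=\frac{2p|V_T|}{\Delta M_i^2}=x^2\Big(\frac T{T_i}\Big)^6,\qquad T_i=\Big(\frac{45\,\Delta M_i^2\,m_V^4}{14\pi^2g^2}\Big)^{1/6}.\tag{14}
$$

The mode $x$ crosses at $u=1$, that is at $T=T_i\,x^{-1/3}$. Using $dt=-du/(6uH)$ and $\Delta M_i^2/(2pH)=\Delta M_i^2M_0/(2T_i^3\sqrt u)$, we obtain

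$$
\int W_i\,dt=\frac{\theta_i^2\Delta M_i^2M_0}{12\,T_i^3}\int_0^\infty\!\frac{\lambda\,u^{-1/2}\,du}{(1-u)^2+\lambda^2u^2/4}=P_i\ {\rm Re}\sqrt{1+i\lambda/2},
$$

$$
P_i=\frac{\pi\theta_i^2\Delta M_i^2M_0}{6\,T_i^3}=0.92\;\theta_i^2\,\frac{gM_0\sqrt{\Delta M_i^2}}{m_V^2}.\tag{15}
$$

The integral is evaluated in the appendix. The factor ${\rm Re}\sqrt{1+i\lambda/2}$ equals $1+O(\lambda^2/32)$ and we drop it. Since $P_i$ does not depend on $x$, every mode ends with

$$
\rho_{ii}=\bar\rho_{ii}=(1-e^{-P_i})\,f .\tag{16}
$$

### A. Leptogenesis

The conversion is concentrated in $|u-1|\lesssim\lambda/2$, a relative temperature interval of only $\lambda/12$. In eq. (5) we can therefore evaluate $p\gamma_Y=x\hat\gamma T^2$ at the crossing, where it equals $x^{1/3}\hat\gamma\,T_2^2$. We require the crossing to occur above the electroweak crossover for the thermally relevant modes. Then

$$
Y_B=\frac{112}{79}\,\frac ns\,\kappa\,\xi\;T_2^2\,(1-e^{-P_2})\ {\rm Im}\frac{(Y^\dagger Y)_{23}}{(M^\dagger M)_{23}} .\tag{17}
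$$

Here $n/s=135\zeta(3)/(8\pi^4g_*)=1.92\times10^{-3}$ and $\xi=\langle x^{1/3}\hat\gamma\rangle/\langle\hat\gamma\rangle$. The moment $\xi$ depends little on the shape of the rate. It is 1.24 for $\hat\gamma\propto1/x$ and 1.42 for constant $\hat\gamma$, and we use 1.3.

Let $\psi$ be the phase of the last ratio in eq. (17). It is a free parameter, set by the phase of $\mu_2$. Using eq. (9) and trading $\theta_2$ for $P_2$, we arrive at

$$
Y_B=\frac{112}{79}\,\frac ns\,\kappa\xi\,\frac{\hat m}{v^2}\sqrt{\frac{\pi M_0T_2}{6}\,\frac{M_2M_3}{M_3^2-M_2^2}}\;F(P_2)\sin\psi ,\tag{18}
$$

with $F(P)=(1-e^{-P})/\sqrt P$. Numerically,

$$
Y_B\simeq9.5\times10^{-10}\,F(P_2)\sin\psi\;\frac{\hat m}{50\,{\rm meV}}\sqrt{\frac{M_2M_3}{M_3^2-M_2^2}}\,\sqrt{\frac{T_2}{500\,{\rm GeV}}} .\tag{19}
$$

The function $F$ has a broad maximum, $F=0.64$, at $P=1.26$.

The observed value is $Y_B=8.7\times10^{-11}$, so eq. (19) needs no mass degeneracy. At fixed $P_2$ the gauge sector enters only through $T_2^{1/2}\propto(m_V^2/g)^{1/6}$. The $g^{-4}$ suppression of the flavour-universal case has thus become $g^{-1/6}$ at fixed $m_V$, and it is absent at fixed $m_V^2/g$.

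### B. Dark matter

The same dynamics populates $N_1$ with the distribution (16). For $P_1\ll1$ its yield is $2(n/s)P_1/S$, where $S$ accounts for later entropy production. Hence

$$
\Omega_{N_1}h^2=1.05\,\frac{P_1}{S}\,\frac{M_1}{\rm keV},\tag{20}
$$

and the observed value 0.12 requires $P_1=0.114\,S\,({\rm keV}/M_1)$. The contribution of $N_1$ to eq. (5) is negligible because its Yukawa couplings are tiny.

The spectrum has the Fermi–Dirac shape, with temperature $(10.75/g_*S)^{1/3}=0.46\,S^{-1/3}$ times that of the active neutrinos. Lyman-$\alpha$ limits therefore carry over by rescaling. A Fermi–Dirac spectrum at the neutrino temperature is equivalent to a thermal relic of mass $m_{\rm th}$ when its mass is $4.43\,(m_{\rm th}/{\rm keV})^{4/3}$ keV [27]. The limit $m_{\rm th}>5.7$ keV [28] then gives

$$
M_1\gtrsim21\,S^{-1/3}\ {\rm keV}.\tag{21}
$$

The light mass eigenstate has Yukawa couplings $Y_{\alpha1}-(\mu_1/M_3)Y_{\alpha3}$. Since $Y_{e1}=0$, its mixing with $\nu_e$ is fixed by the relic abundance:

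$$
|\Theta_e|^2=\frac{\theta_1^2M_3m_{\beta\beta}}{M_1^2}=\frac{P_1\,m_{\beta\beta}\,m_V^2}{0.92\,g\,M_0M_1^2}.\tag{22}
$$

This sets a minimum for the X-ray decay rate, $\Gamma_\gamma=1.4\times10^{-22}\,{\rm s}^{-1}\,(M_1/{\rm keV})^5\cdot4\sum_\alpha|\Theta_\alpha|^2$ [29]. The minimum is independent of $M_3$ and grows with $m_V^2/g$, so X-ray data favour a gauge boson close to the collider limits.

### C. Couplings

We take as a benchmark

$$
\begin{gathered}
g=0.6,\qquad m_V=6\ {\rm TeV},\qquad\eta=\pi/2,\\
M_1=22\ {\rm keV},\qquad M_2=3\ {\rm GeV},\qquad M_3=6\ {\rm GeV},\\
\theta_1=3.1\times10^{-7},\qquad\theta_2=4.7\times10^{-6}.
\end{gathered}\tag{23}
$$

The ratio $m_V/g=10$ TeV is above the LEP limit of about 6 TeV [30]. The dielectron rate at the LHC is comparable to that of a sequential $Z'$, which is excluded only up to about 5 TeV [31].

For these values $T_2=560$ GeV, and a mode with $x=3$ crosses at 390 GeV. We also have $\lambda=0.13$, $P_1=6.2\times10^{-3}$, $P_2\simeq1.25$ and $\hat m=67$ meV. Eq. (19) gives

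$$
Y_B=7\times10^{-10}\,\sin\psi .\tag{24}
$$

This is the leading-order result. The corrections below are estimates, and only the first three are sizeable. We define $K_j=\kappa(Y^\dagger Y)_{jj}M_0/T_{\rm EW}$, which gives $K_2=0.61$ and $K_3=0.68$.

*Washout.* The terms omitted from eq. (3) are approximately $-\kappa T(YY^\dagger)_{\alpha\alpha}\sum_\beta C_{\alpha\beta}Y_{\Delta_\beta}$. The matrix $C$ has diagonal entries $257/711$ and off-diagonal entries $20/711$ [21]. For $\sin\psi=1$, eq. (5) and the Cauchy–Schwarz inequality give

$$
\sum_\beta|Y_{\Delta_\beta}|\le\frac{\sqrt{\tilde m_2\tilde m_3}}{\hat m}\,\Big|\sum_\beta Y_{\Delta_\beta}\Big| .
$$

To first order, the fraction washed out is therefore at most $\frac{257}{711}(K_2+K_3)\sqrt{\tilde m_2\tilde m_3}/\hat m=0.49$.

*Yukawa production of $N_2$.* This reduces $f-\rho_{22}$ before the crossing by a factor of about $\exp(-K_2T_{\rm EW}/390\,{\rm GeV})\simeq0.8$.

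*Dilution.* $N_2$ decouples with a yield $Y_2\simeq5\times10^{-3}$. Its width is $\Gamma_2\simeq7G_F^2M_2^4\tilde m_2/96\pi^3\simeq2\times10^{-21}$ GeV [32], so it decays well before nucleosynthesis, when $g_*\simeq15$. The entropy release is [33]

$$
S\simeq\Big[1+2.95\Big(\frac{2\pi^2g_*}{45}\Big)^{1/3}\frac{(M_2Y_2)^{4/3}}{(\Gamma_2M_{\rm Pl})^{2/3}}\Big]^{3/4}\simeq1.2 .\tag{25}
$$

$N_3$ annihilates through $V$ and contributes much less.

*Feedback on the potential.* A net charge density shifts the crossing oppositely for the two helicities, which can trigger an instability [34]. The SM plasma carries the $X$ charge $\Delta_e$, and by eq. (5) this is not sourced because $Y_{e2}=0$. An $N_3$ asymmetry $\delta n$ shifts $D_i$ by $\pm2g^2\delta n/m_V^2$. This changes the converted asymmetry by up to $(45/7\pi^4)\,x^2f\,(m_V/T)^2\,\delta n\lesssim7\,\delta n$ over a Hubble time. However, the Majorana mass erases $\delta n$ at a rate of order $\gamma M_3^2/4p^2\simeq5\times10^4H$. The feedback is therefore negligible.

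*Earlier production.* Near $T\sim m_V/4$ the potential changes sign, but there $\gamma\sim10^{-2}g^2T$, so that $W_i\le4\omega_i^2/\gamma\lesssim10^{-4}P_iH$. Decays of $\phi$ produce a fraction of order $h_i^2M_0/16\pi m_\phi$ of the equilibrium density. This is below $10^{-3}P_i$ for $m_\phi\sim\langle\phi\rangle\sim5$ TeV.

Together these effects reduce eq. (24) by a factor of at most about three. The attainable asymmetry is about $2.4\times10^{-10}$, and varying $\psi$ gives any smaller value. The observed one is reached throughout $10^{-6}\lesssim\theta_2\lesssim2\times10^{-5}$. For the least favourable phase, $\eta=0$, the same estimates give a maximum near $10^{-10}$, which is marginal.

With $S=1.2$, eq. (20) gives $\Omega_{N_1}h^2=0.12$, and eq. (21) is satisfied. Eq. (22) gives $|\Theta_e|^2=1.8\times10^{-15}$, or $\Gamma_\gamma\ge5\times10^{-30}\,{\rm s}^{-1}$.

This rate is of the order of the NuSTAR sensitivity [35,36], and two qualifications are needed. First, for $Y_{\mu1}=Y_{\tau1}=0$ it would be larger by $\tilde m_3/m_{\beta\beta}\simeq35$. These couplings must therefore cancel the induced ones at the 10–20% level. Second, we have not compared the minimum rate with the limits mass by mass. If it is excluded, a further heavy doublet with $X=-1$ allows $Y_{e1}\neq0$, and the line can then be suppressed by a cancellation of the same kind. Keeping $Y_{e2}=0$, both abundances are unchanged.

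## IV. CONCLUSION

The thermalization bounds on leptogenesis from oscillations apply when all the oscillating singlets feel the new interaction. If one of them is neutral, eq. (5) shows that the asymmetry generated per neutral singlet produced is independent of the strength of that interaction.

In the gauged $B-3L_e$ model this leads to the closed expressions (18) and (20) for the baryon and DM abundances. Both observed values are obtained with a gauge coupling more than seven orders of magnitude above that of the $B-L$ solution of [4], and with heavy masses that differ by a factor of two. This answers the question about flavoured symmetries raised there. The cost is a larger scalar sector, two small mixing angles and a moderate cancellation in the DM couplings.

Unlike the feebly coupled solution, the benchmark is close to existing limits. Its electron contact scale is within a factor of two of the LEP bound. The minimal version also predicts a lower bound on an X-ray line, tied by eq. (22) to the gauge boson mass and to $m_{\beta\beta}$.

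## APPENDIX: THERMAL POTENTIAL AND DAMPING RATE

At $T\gg M_3$, $N_3$ behaves as a Weyl fermion of unit charge. Exchange of $V$ at zero momentum is proportional to the net $X$ density and vanishes in a symmetric plasma. Thermal $V$ bosons are Boltzmann suppressed. What remains is $u$-channel scattering on $N_3$ and $s$-channel scattering on $\bar N_3$. With $\hat s=2pk(1-\cos\vartheta)$,

$$
V_T=\int\!\frac{d^3k}{(2\pi)^3}\frac{f(k)}{4pk}\,2g^2\hat s\Big[\frac1{m_V^2+\hat s}-\frac1{m_V^2-\hat s}\Big].\tag{A1}
$$

The bracket is $-2\hat s/m_V^4$ at leading order. Using $\langle(1-\cos\vartheta)^2\rangle=4/3$ and $\varepsilon\equiv\int\frac{d^3k}{(2\pi)^3}kf=7\pi^2T^4/240$, we get

$$
V_T=-\frac{16}{3}\frac{g^2p\,\varepsilon}{m_V^4}.
$$

This is eq. (11), and it agrees with [15] under $g^2/m_V^2\to\sqrt2G_F$. The next term in the expansion has relative size $200\,x^2(T/m_V)^4$, which is 3% at the benchmark crossing.

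For the damping rate let $G=g^2/m_V^2$. For each SM Weyl fermion of charge $q$, the cross sections for scattering on the particle, scattering on the antiparticle and pair annihilation are $G^2q^2\hat s/\pi$ times $\frac14$, $\frac1{12}$ and $\frac1{12}$. The processes $N_3N_3\to N_3N_3$ and $N_3\bar N_3\to N_3\bar N_3$ add $G^2\hat s/\pi$ times $\frac12$ and $\frac13$. With $\sum q^2=3+36/81=31/9$, and neglecting Pauli blocking,

$$
\gamma=\frac{5G^2}{12\pi}\Big(\frac{31}9+2\Big)\frac83\,p\,\varepsilon,\qquad\lambda=\frac{245}{216\pi}\,g^2 .\tag{A2}
$$

Finally, let $z=1+i\lambda/2=|z|e^{i\delta}$. Then $\lambda/[(1-u)^2+\lambda^2u^2/4]=2\,{\rm Im}[z/(1-zu)]$. The Euler integral $\int_0^\infty u^{r-1}du/(1+cu)=\pi c^{-r}/\sin\pi r$, with $c=-z=|z|e^{i(\delta-\pi)}$ and $0<r<1$, gives

$$
\int_0^\infty\!\frac{\lambda\,u^{r-1}du}{(1-u)^2+\lambda^2u^2/4}=2\pi|z|^{1-r}\,\frac{\sin[(1-r)(\pi-\delta)]}{\sin\pi r}.\tag{A3}
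$$

For $r=1/2$ this equals $2\pi\,{\rm Re}\sqrt z$, as used in eq. (15). For $P_2\ll1$, the extra weight $T^2\propto u^{1/3}$ in eq. (5) corresponds to $r=5/6$. The finite width of the crossing then changes eq. (17) by 2% at $\lambda=0.13$, so neither abundance is sensitive to the precise value of $\gamma$.
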